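# Chebolu's refinement of the chromatic filtration from one long exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebolu defined an Euler characteristic $\chi_n$ on finite spectra of type at least $n$, and proved that it vanishes on those of type at least $n+1$. His proof uses the thick subcategory theorem to show that $\chi_n$ is defined, and a Bockstein spectral sequence to show that it vanishes. We prove both statements at once by counting in a truncated long exact sequence. The same count, applied to a $v_n$ self-map, shows that $\chi_n$ is nonzero.

## 1. Introduction

Fix a prime $p$. All spectra are $p$-local, and all subcategories are full and closed under isomorphism. Let $\mathcal C_0$ be the category of finite spectra. For $n\ge1$, let $\mathcal C_n$ be the subcategory of $K(n-1)$-acyclic ones, where $K(0)=H\mathbb Q$.

A triangulated subcategory is *dense* if every object of the ambient category is a summand of one of its objects. A function $\mu$ on objects is *additive* if $\mu(Y)=\mu(X)+\mu(Z)$ for every exact triangle $X\to Y\to Z$.

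For a finite $p$-group $A$, put $\ell(A)=\log_p|A|$. Call a spectrum $Q$ *$\pi$-finite* if $\bigoplus_i\pi_iQ$ is finite, and in that case put $\chi(Q)=\sum_i(-1)^i\ell(\pi_iQ)$. For $X\in\mathcal C_n$, define

$$\chi_0(X)=\sum_i(-1)^i\dim H_i(X;\mathbb Q),\qquad \chi_n(X)=\chi\big(BP\langle n-1\rangle\wedge X\big)\quad(n\ge1).$$

We prove the main theorem of [C1], in the complete form that its author states as Theorem A of [C2].

**Theorem (Chebolu).** *Let $n\ge0$.*

**(a)** *The function $\chi_n$ is defined and additive on $\mathcal C_n$. In particular, $BP\langle n-1\rangle\wedge X$ is $\pi$-finite for $n\ge1$ and $X\in\mathcal C_n$.*

**(b)** *It vanishes on $\mathcal C_{n+1}$.*

**(c)** *It takes a positive value on $\mathcal C_n$. Let $l_n$ be the least such value.*

**(d)** *For each $k\ge0$, the subcategory $\mathcal C_n^k=\{X\in\mathcal C_n:\chi_n(X)\in kl_n\mathbb Z\}$ is triangulated and dense in $\mathcal C_n$. We have $\mathcal C_n^1=\mathcal C_n$, and*

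$$\mathcal C_{n+1}\subsetneq\mathcal C_n^k\subsetneq\mathcal C_n\qquad(k\ne1).$$

**(e)** *For $n=0,1$, every dense triangulated subcategory of $\mathcal C_n$ is some $\mathcal C_n^k$.*

### Previous proofs

The substance of the theorem is (a) and (b). Chebolu proves (a) by computing the homology of a generalised Moore spectrum and applying the thick subcategory theorem. This step therefore rests on the nilpotence and periodicity theorems. For (b), he constructs a Bockstein spectral sequence abutting to $E(n)_*X$. He proves strong convergence by checking Boardman's four obstruction groups, and then follows an alternating sum from page to page.

The same Euler characteristics appear in work of Levy [L, §7] and Carrick–Hill [CH], in the language of the fp-spectra of Mahowald–Rezk [MR]. Levy also computes $K_0(\mathcal C_2)$, which extends (e) to $n=2$ at odd primes.

In that language there is a short route to (b), which I regard as known. Granted (a) for $n+1$, the spectrum $BP\langle n-1\rangle\wedge X$ is the cofibre of an even-degree self-map of a $\pi$-finite spectrum, so its Euler characteristic is zero. This removes the spectral sequence but leaves all the work in (a), whose standard proof is the thick subcategory argument above.

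### What is new

The contribution of this note is a proof in which (a) is an output of the count that gives (b). One elementary lemma shows that, for $n\ge1$ and $X\in\mathcal C_n$,

$$\chi_n(X)=\sum_{i=1}^{2p^n-2}(-1)^i\,\ell\big(E(n)_iX\big).\tag{1}$$

This makes (b) evident, and the same application of the lemma is the inductive step for (a).

The proof of (a) and (b), in Sections 2 and 3, uses no spectral sequence and no generalised Moore spectrum. It uses none of the nilpotence, thick subcategory and periodicity theorems. It also needs no ring or module structure on $BP\langle n\rangle$ beyond the single map $v_n$. The lemma then gives (c) with no further homology calculation. Parts (d) and (e) follow by the known arguments, which are written out for completeness.

The lemma is a topological form of the classical calculation of a multiplicity from a Hilbert function. That fp-spectra agree with a periodic localisation in high degrees is familiar from [MR] and [HW, Theorem 3.1.3]. An induction along the $v_n$ cofibre sequences appears in [CH, §2.1]. Formula (1) itself may be known to experts; compare [HoS, Problem 16.4] and [L, §7].

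### Inputs

Parts (a) and (b) use two standard facts. Chebolu also takes both as given when he sets up his spectral sequence.

**(JW)** [JW]. The spectra $BP\langle n\rangle$ are connective, and $BP\langle0\rangle=H\mathbb Z_{(p)}$. For $n\ge1$ and $d_n=2p^n-2$, there is a cofibre sequence

$$\Sigma^{d_n}BP\langle n\rangle\xrightarrow{\ v_n\ }BP\langle n\rangle\longrightarrow BP\langle n-1\rangle.$$

By definition, $E(n)$ is the telescope $v_n^{-1}BP\langle n\rangle$.

**(R)** [R, Theorems 2.11 and 2.1(d)]. We have $\mathcal C_{n+1}\subseteq\mathcal C_n$, and a spectrum is $E(n)$-acyclic if and only if it is $K(i)$-acyclic for $0\le i\le n$. Hence $\mathcal C_{n+1}$ consists of the finite $E(n)$-acyclic spectra.

The strict inclusions in (d) imply that finite spectra of every type exist, which is Mitchell's theorem [M]. So some source of examples is unavoidable. Like Chebolu, we use the periodicity theorem, but only to supply the example in (c).

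**(HS)** [HS, Theorem 9]. For $n\ge1$, every $X\in\mathcal C_n$ has a self-map $\Sigma^eX\to X$, with $e>0$ even, that induces an isomorphism on $K(n)_*$.

## 2. The counting lemma

**Lemma 1.** *Let $M$ be a bounded below spectrum, and let $f:\Sigma^dM\to M$ be a map with $d>0$ even. Suppose that the cofibre $Q$ of $f$ is $\pi$-finite. Then every $\pi_iM$ is finite. Moreover, for all sufficiently large $N$, we have $\pi_iM\cong\pi_i(f^{-1}M)$ for $i>N$, and*

$$\chi(Q)=\sum_{i=N+1}^{N+d}(-1)^i\ell(\pi_iM).$$

*Proof.* Since $M$ is bounded below, the exact sequences $\pi_{i-d}M\to\pi_iM\to\pi_iQ$ show by induction on $i$ that each $\pi_iM$ is finite.

Take any $N$ such that $\pi_iQ=0$ for $i>N+d$. Then $f:\pi_iM\to\pi_{i+d}M$ is bijective for all $i>N$. Hence $\pi_iM\cong\pi_i(f^{-1}M)$ in that range.

The remainder of the long exact sequence is

$$0\to\pi_NM\to\pi_{N+d}M\to\pi_{N+d}Q\to\pi_{N-1}M\to\pi_{N+d-1}M\to\cdots.$$

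Its terms are finite, and only finitely many are nonzero. So the alternating sum of their lengths vanishes, which says

$$\chi(Q)=\sum_{i\le N+d}(-1)^i\big(\ell(\pi_iM)-\ell(\pi_{i-d}M)\big).$$

Since $d$ is even, this telescopes to the stated sum. ∎

## 3. Finiteness and vanishing

*Proof of (a), (b) and (1).* Additivity follows from the long exact homology sequence once $\chi_n$ is defined. For $n=0$, both (a) and (b) are immediate from the definitions.

For $n\ge1$, we prove by induction the statement

$$(F_n)\qquad BP\langle n-1\rangle\wedge X\text{ is }\pi\text{-finite for every }X\in\mathcal C_n.$$

If $X\in\mathcal C_1$, then $H_*(X;\mathbb Z_{(p)})$ is a finitely generated torsion $\mathbb Z_{(p)}$-module. This gives $(F_1)$.

Assume $(F_n)$, and let $X\in\mathcal C_n$. By (JW), Lemma 1 applies with

$$M=BP\langle n\rangle\wedge X,\qquad f=v_n\wedge1,\qquad Q=BP\langle n-1\rangle\wedge X,\qquad f^{-1}M=E(n)\wedge X.$$

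It shows that $\pi_iM$ is finite for all $i$ and is isomorphic to $E(n)_iX$ for large $i$. It also expresses $\chi_n(X)$ as the sum of $(-1)^i\ell(E(n)_iX)$ over $d_n$ consecutive large degrees. As $E(n)_*X$ has even period $d_n$, all its groups are finite and (1) holds.

Now let $X\in\mathcal C_{n+1}$. By (R), we have $X\in\mathcal C_n$ and $E(n)_*X=0$. So (1) gives $\chi_n(X)=0$, which is (b). Also, the finite groups $\pi_iM$ now vanish for large $i$, and $M$ is bounded below. Thus $M$ is $\pi$-finite, which is $(F_{n+1})$. ∎

## 4. The strict inclusions

*Proof of (c).* We have $\chi_0(S)=1$ and $\chi_1(S/p)=1$. Suppose that $n\ge1$ and that $X\in\mathcal C_n$ has $\chi_n(X)>0$. Choose $v:\Sigma^eX\to X$ as in (HS). Its cofibre $X/v$ lies in $\mathcal C_{n+1}$.

The spectrum $M=BP\langle n\rangle\wedge X$ has two self-maps, $v_n\wedge1$ and $1\wedge v$, of degrees $d_n$ and $e$. By (a), both cofibres are $\pi$-finite. Their Euler characteristics are $\chi_n(X)$ and $\chi_{n+1}(X/v)$ respectively.

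Sum $(-1)^i\ell(\pi_iM)$ over $ed_n$ consecutive large degrees. Divide this range first into $d_n$ blocks of length $e$, and then into $e$ blocks of length $d_n$. Lemma 1 evaluates each block, and gives

$$d_n\,\chi_{n+1}(X/v)=e\,\chi_n(X)>0.$$

So (c) follows by induction. ∎

*Proof of (d).* Additivity shows that $\mathcal C_n^k$ is triangulated. It is dense because $\chi_n(X\vee\Sigma X)=0$ for every $X\in\mathcal C_n$. It contains $\mathcal C_{n+1}$ by (b). The values of $\chi_n$ form a subgroup of $\mathbb Z$, necessarily $l_n\mathbb Z$, so $\mathcal C_n^1=\mathcal C_n$.

Choose $Y\in\mathcal C_n$ with $\chi_n(Y)=l_n$. If $k\ne1$, then $Y\notin\mathcal C_n^k$. By (b), $K(n)_*Y\ne0$, so $Y\vee\Sigma Y$ lies in $\mathcal C_n^k$ but not in $\mathcal C_{n+1}$. ∎

## 5. Heights zero and one

Say that an object is *built* from given objects if it is obtained from them by finitely many shifts and cones. The following is a case of Thomason's theorem [T, Theorem 2.1], with his proof.

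**Lemma 2.** *Let $\mathcal T$ be an essentially small triangulated category in which every object is built from objects $G_s$, $s\in I$. Let $\lambda$ be an additive function from $\mathcal T$ to $\bigoplus_I\mathbb Z$ that sends $G_s$ to the $s$-th basis vector. Then $H\mapsto\lambda^{-1}(H)$ is a bijection from subgroups of $\bigoplus_I\mathbb Z$ to dense triangulated subcategories of $\mathcal T$.*

*Proof.* Each $\lambda^{-1}(H)$ is triangulated and dense, as in (d). It determines $H$ because $\lambda$ is onto.

Conversely, let $\mathcal A$ be a dense triangulated subcategory. Write $X\sim Y$ if $X\oplus A\cong Y\oplus A'$ for some $A,A'\in\mathcal A$. The equivalence classes $\mu(X)$ form a commutative monoid under $\oplus$, and density makes it a group. Since $X$ is the cone of $A\to X\oplus A$, we have $\mu(X)=0$ exactly when $X\in\mathcal A$.

Given a triangle $X\to Y\to Z$, choose $X'$ and $Z'$ with $X\oplus X'$ and $Z\oplus Z'$ in $\mathcal A$. The triangle

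$$X\oplus X'\to Y\oplus X'\oplus Z'\to Z\oplus Z'$$

shows that its middle term lies in $\mathcal A$. Hence $\mu(Y)-\mu(X)-\mu(Z)=0$, so $\mu$ is additive.

Let $\phi$ be the homomorphism sending the $s$-th basis vector to $\mu(G_s)$. The additive functions $\mu$ and $\phi\lambda$ agree on the $G_s$, and therefore everywhere. So $\mathcal A=\lambda^{-1}(\ker\phi)$. ∎

*Proof of (e).* Every object of $\mathcal C_0$ is built from $S$. As in [C1], every $X\in\mathcal C_1$ is built from $S/p$, by induction on the order of $H_*(X;\mathbb Z_{(p)})$. Indeed, if $X\ne0$, its lowest nonzero homotopy group $\pi_jX\cong H_j(X;\mathbb Z_{(p)})$ has an element of order $p$. This extends to a map $\Sigma^jS/p\to X$ that is injective on homology, so its cofibre has smaller homology.

Since $\chi_0(S)=\chi_1(S/p)=1$, Lemma 2 applies in both cases. ∎

This completes the proof of the theorem.

## Appendix. Perfect complexes

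The paper [C1] also classifies the triangulated subcategories of perfect complexes over principal ideal domains, Artin rings and rings with one prime ideal. These results are independent of the theorem above. We record how they follow from Lemma 2 by standard arguments, without quoting a thick subcategory theorem.

Every triangulated subcategory is dense in exactly one thick subcategory, its closure under summands. So it suffices to list the thick subcategories and give $G_s$ and $\lambda$ for each.

**Principal ideal domains.** A perfect complex is a finite sum of shifts of $R$ and of modules $R/q^a$, with $q$ a prime element. The module $R/q^a$ is built from $R/q$, and the cone of $q$ acting on it is $R/q\oplus\Sigma R/q$. So a thick subcategory is of one of two kinds.

- It contains $R$ and is everything. Take $G=R$, and let $\lambda$ be the alternating sum of ranks.
- It consists of the complexes built from the modules $G_q=R/q$, for $(q)$ in some set $I$ of nonzero primes. Let $\lambda_q$ be the alternating sum of the lengths of the $q$-primary parts of homology.

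**Finite products $R=\prod R_s$ of rings with one prime ideal.** This case includes Artin rings. A perfect complex splits as $X=\bigoplus X_s$, and $X_s$ is built from $R_s$. We claim that a thick subcategory containing a nonzero $X_s$ contains $R_s$. Granting this, the thick subcategories correspond to sets $I$ of factors. Take $G_s=R_s$, and let $\lambda_s(X)$ be the alternating sum of the ranks of $X_s$.

The claim is a special case of the Hopkins–Neeman argument [N]. We may assume that $R$ has a single prime $\mathfrak m$, whose elements are then nilpotent. Represent perfect complexes by minimal ones, that is, by finite free complexes whose differentials vanish modulo $\mathfrak m$.

Shift $X\neq0$ so that its lowest term is in degree zero. Let $R\to X$ pick out a basis vector, and let $g:F\to R$ be the fibre, with $F$ minimal. Modulo $\mathfrak m$, the map $R\to X$ is injective on homology, so $g$ is zero on homology. By minimality, the finitely many entries of $g$ lie in $\mathfrak m$. Hence $g^{\otimes r}=0$ for some $r$, and $R$ is a summand of the cone of $g^{\otimes r}$. By the octahedral axiom, this cone is built from the complexes $X\otimes F^{\otimes j}$, and so from $X$. This proves the claim.

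In each case, $Y$ is built from $X$ if and only if $Y$ lies in the thick subcategory generated by $X$ and $\lambda(Y)\in\mathbb Z\lambda(X)$. The corresponding corollaries of [C1] ask only for divisibility in each coordinate. That condition is too weak, since $\mathbb Z/2$ is not built from $\mathbb Z/6$.

## References

- [C1] S. K. Chebolu, *Refining thick subcategory theorems*, Fund. Math. 189 (2006); arXiv:math/0508101.
- [C2] S. K. Chebolu, *Refinements of chromatic towers and Krull–Schmidt decompositions in stable homotopy categories*, thesis, University of Washington, 2005; arXiv:math/0607726.
- [CH] C. Carrick and M. A. Hill, *On higher real K-theories and finite spectra*, arXiv:2507.07051.
- [HoS] M. Hovey and N. P. Strickland, *Morava K-theories and localisation*, Mem. Amer. Math. Soc. 139 (1999), no. 666.
- [HS] M. J. Hopkins and J. H. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998), 1–49.
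- [HW] J. Hahn and D. Wilson, *Redshift and multiplication for truncated Brown–Peterson spectra*, arXiv:2012.00864.
- [JW] D. C. Johnson and W. S. Wilson, *Projective dimension and Brown–Peterson homology*, Topology 12 (1973), 327–353.
- [L] I. Levy, *The algebraic K-theory of the K(1)-local sphere via TC*, arXiv:2209.05314.
- [M] S. A. Mitchell, *Finite complexes with A(n)-free cohomology*, Topology 24 (1985), 227–246.
- [MR] M. Mahowald and C. Rezk, *Brown–Comenetz duality and the Adams spectral sequence*, Amer. J. Math. 121 (1999), 1153–1177.
- [N] A. Neeman, *The chromatic tower for D(R)*, Topology 31 (1992), 519–532.
- [R] D. C. Ravenel, *Localization with respect to certain periodic homology theories*, Amer. J. Math. 106 (1984), 351–414.
- [T] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997), 1–27.
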